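\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\newcommand{\vare}{\varepsilon}
\newcommand{\cupcup}{\cup \cdots\cup}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Partitioning cographs into sparse and dense sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Nguyen, Scott and Seymour proved that, for $0<\vare\le 1$, every graph with no induced four-vertex path
has a vertex-partition into at most $480\vare^{-4}$ sets $X$, each inducing maximum degree at most $\vare|X|$ in the graph or
in its complement. We give a two-page proof, which also reduces the number of sets to
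$\vare^{-1}(30+12\log \vare^{-1})$. This is best possible apart from the logarithmic factor.
The idea is to reserve a few sets that can absorb leftover vertices, and then to run one greedy algorithm with suitable vertex-weights.
Their theorem that some such set contains an $\vare$ fraction of the vertices is a special case of our first lemma.
\end{abstract}

\section{Introduction}

We begin with some definitions. For a graph $G$, we write $|G|$ for its number of vertices, $\overline{G}$ for its complement, and
$G[X]$ for the subgraph induced on $X$. We say $G$ is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$.
The {\em cographs} are the $P_4$-free graphs, where $P_4$ is the four-vertex path.
A set $X\subseteq V(G)$ is {\em $\vare$-sparse} if each of its vertices has at most $\vare|X|$ neighbours in $X$;
it is {\em $\vare$-dense} if it is $\vare$-sparse in $\overline{G}$; and it is {\em $\vare$-restricted} if it is one or the other.
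Parts of a partition may be empty, and logarithms are natural.

R\"odl~\cite{rodl} showed that, for fixed $H$ and $\vare>0$, every $H$-free graph has an $\vare$-restricted set containing a positive
fraction of its vertices. Chudnovsky, Scott, Seymour and Spirkl~\cite{csss} went further, and partitioned the whole vertex set into boundedly many
$\vare$-restricted sets. Are the bounds polynomial in $\vare$? For R\"odl's theorem this was conjectured by Fox and Sudakov~\cite{foxsudakov}.
When $H=P_4$, Fox, Nguyen, Scott and Seymour answered both questions (\cite{fnss}, theorems 1.3 and 1.9):

\begin{thm}\label{oneset}
Let $G$ be a cograph and $0\le \vare\le 1$. Then some set of at least $\vare|G|$ vertices induces maximum degree at most
$\vare^2|G|$ in $G$ or in $\overline{G}$.
\end{thm}

\begin{thm}\label{oldpartn}
Let $G$ be a cograph and $0<\vare\le 1$. Then $V(G)$ can be partitioned into at most $480\vare^{-4}$ $\vare$-restricted sets.
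\end{thm}

The second is much the harder, and our purpose is to give a simple proof of it. We will show:

\begin{thm}\label{main}
Let $G$ be a cograph and $0<\vare\le 1$. Then $V(G)$ can be partitioned into at most $\vare^{-1}(30+12\log \vare^{-1})$ $\vare$-restricted sets.
\end{thm}

Since $\log \vare^{-1}\le \vare^{-1}-1$, this number is at most $30\vare^{-2}$, and so \ref{main} implies \ref{oldpartn} for every $\vare$.
Little more can be gained: by theorem 5.2 of~\cite{fnss}, if $\vare<1/2$ and $\vare^{-1}$ is not an integer, then some cograph needs
more than $\vare^{-1}$ sets. We do not know whether the logarithm can be removed.

The closest other result that we know is due to Suk and Zeng~\cite{sukzeng}. They partition any sequence of distinct reals, except for at most $(k-1)^2$ terms,
into $O(k^2\log k)$ ``block-monotone'' subsequences, each with at least $k$ equal blocks. Such a subsequence is a $1/k$-restricted set
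of the corresponding permutation graph. Since cographs are permutation graphs, this yields \ref{oldpartn} with a bound of order
$\vare^{-2}\log \vare^{-1}$. Also, Gir\~ao and Insley~\cite{girao} obtained a polynomial bound with $P_4$ replaced by any complete graph.

All these proofs, and ours, remove restricted sets greedily and then have to dispose of the vertices left over. We borrow two devices for this.
One is to add a few leftover vertices to a much larger restricted set, as in~\cite{girao,sukzeng}; indeed Suk and Zeng, like us,
cut one set into three pieces and use two of them in this way. The other is to build a restricted set from equal pieces of a long sequence of sets, as with the
``path-partitions'' of~\cite{csss} and the ``ribbons'' of~\cite{fnss}.

Two changes make the proof short. First, we cut along a module, and this leaves just one set to be treated recursively.
The recursion in~\cite{fnss} branches, so that many ribbons have to be grown, pruned, made disjoint and trimmed; here only one is ever built.
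Second, we postpone the greedy removal to the end and do it only once, using weights to handle sets of very different sizes together.
The only fact we assume is the decomposition theorem \ref{decomp}.

We prove \ref{oneset} in section 2 and \ref{main} in section 3. The remaining principal results of~\cite{fnss} concern ``viral'' graphs.
Short proofs are already known for these, and we have no new idea to add; but for completeness, section 4 gives a brief account. It is not used in the proof of \ref{main}.

\section{Weighted cographs have heavy restricted sets}

Two disjoint sets of vertices are {\em complete} if all edges between them are present, and {\em anticomplete} if none are.
The class of cographs is closed under taking complements and induced subgraphs, and Seinsche~\cite{seinsche}, among others, proved:

\begin{thm}\label{decomp}
The vertex set of a cograph with at least two vertices can be partitioned into two nonempty sets that are complete or anticomplete.
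\end{thm}

A {\em weighting} $w$ of $G$ assigns a positive real number to each vertex. We write $w(X)$ for the total weight of $X$, and $w(G)$ for $w(V(G))$.
Given $d\ge 0$, call a set {\em $d$-small} if its weight can be made at most $d$ by deleting at most one vertex.
Call $X$ {\em $d$-thin} if the vertex set of every component of $G[X]$ is $d$-small, and {\em $d$-thick} if it is $d$-thin in $\overline{G}$.
Every $d$-small set is both $d$-thin and $d$-thick. The next result is a weighted form of theorem 2.3 of~\cite{fnss}, and its proof
is a compressed version of the induction used there.

\begin{thm}\label{product}
Let $w$ be a weighting of a cograph $G$, and let $0\le d\le w(G)$. Then there is a $d$-thin set $X$ and a $d$-thick set $Y$ with
$w(X)w(Y)\ge d\,w(G)$.
\end{thm}
\Proof
We use induction on $|G|$. If $|G|\le 1$, take $X=Y=V(G)$. Otherwise, by \ref{decomp} and the symmetry between $G$ and $\overline{G}$, we may assume that $V(G)$
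is the union of two nonempty anticomplete sets $V_1,V_2$. Let $Y$ be a $d$-thick set of maximum weight.
A minimal set of weight at least $d$ is $d$-small, and so $w(Y)\ge d$.

For $i=1,2$ there is a $d$-thin set $X_i\subseteq V_i$ with $w(X_i)w(Y)\ge d\,w(V_i)$: if $w(V_i)\le d$, take $X_i=V_i$, and otherwise
use the inductive hypothesis and the maximality of $w(Y)$. Now take $X=X_1\cup X_2$. This proves \ref{product}.~\bbox

If all weights are 1, a $d$-thin set induces maximum degree at most $d$. Thus \ref{oneset} follows by putting $d=\vare^2|G|$ and taking the larger of $X,Y$.
For general weights a thin set need not be restricted, but it becomes so when we trim its largest components.

\begin{thm}\label{heavy}
Let $w$ be a weighting of a cograph $G$, and let $0<\vare\le 1$. Then some $\vare$-restricted set has weight at least $\vare w(G)/4$.
\end{thm}
\Proof
Let $d=\vare^2w(G)/4$ and $k=\lceil \vare^{-1}\rceil$. By \ref{product}, passing to the complement if need be, there is a $d$-thin set $X$ with
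$w(X)\ge \vare w(G)/2$. List the components of $G[X]$ in nonincreasing order of their number of vertices. Let $s$ be the number of vertices of the $k$th,
or $s=1$ if there are fewer than $k$. From each component with more than $s$ vertices, delete all but the $s$ heaviest.

At most $k-1<\vare^{-1}$ components are affected. Each keeps a heaviest vertex, and so loses weight at most $d$. Hence the set $X'$ that remains
has weight at least $\vare w(G)/2-d/\vare=\vare w(G)/4$. Every degree in $G[X']$ is at most $s-1$, and either $s=1$ or $|X'|\ge ks$; so $X'$ is
$\vare$-sparse. This proves \ref{heavy}.~\bbox

\section{Partitioning cographs into restricted sets}

Throughout this section, fix $\vare$ with $0<\vare\le 1$, and let $k=\lceil \vare^{-1}\rceil$.
An {\em absorber} is a pair $(A,Z)$ of disjoint, possibly empty, sets of vertices such that
\begin{itemize}
\item either $A$ is $\vare$-sparse and anticomplete to $Z$, or $A$ is $\vare$-dense and complete to $Z$; and
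\item $|A|\ge \lfloor \vare|Z|/25\rfloor$.
\end{itemize}
The point of the first condition is that $A\cup L$ is $\vare$-restricted for every $L\subseteq Z$ with $|L|\le \vare|A|+1$.
Note that deleting vertices from $Z$ leaves an absorber.

We first show that two absorbers cover everything except a set that is complete or anticomplete to many vertices. A {\em module} is a set $M\subseteq V(G)$
such that each vertex outside $M$ is complete or anticomplete to $M$.

\begin{thm}\label{step}
Let $G$ be a cograph, and let $m=\lfloor \vare|G|/25\rfloor$. Then $V(G)$ can be partitioned into sets $A,Z,A',B,R$ such that
$(A,Z)$ and $(A',B)$ are absorbers, $|B|\ge m$, and $B$ is complete or anticomplete to $R$.
\end{thm}
\Proof
If $m=0$, let $Z=V(G)$ and let the other sets be empty. So we assume $m\ge 1$. Apply \ref{product} with all weights 1 and $d=\vare m$.
Passing to the complement if need be, we obtain a set $S$ with $|S|\ge (\vare m|G|)^{1/2}\ge 5m$, such that $G[S]$ has maximum degree at most $\vare m$.

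Since $V(G)$ is a module, there is a minimal module $M$ with $|M\cap S|\ge 2m$. The two sets given by \ref{decomp} applied to $G[M]$ are modules of $G$,
so each contains fewer than $2m$ vertices of $S$. Hence $|M\cap S|<4m$, and we may choose $A\subseteq S\cap M$ and $A'\subseteq S\setminus M$, both of size $m$.
Both are $\vare$-sparse. No vertex of $A'$ is complete to $M$, since it has fewer than $2m$ neighbours in $S$; so $A'$ is anticomplete to $M$.

Let $B=M\setminus A$, let $R$ be the set of vertices outside $M$ that are complete to $M$, and let $Z=V(G)\setminus (M\cup A'\cup R)$.
Then $Z\cup A'$ is anticomplete to $M=A\cup B$, and so $(A,Z)$ and $(A',B)$ are absorbers. Moreover $|B|\ge m$, and $B$ is complete to $R$.
This proves \ref{step}.~\bbox

Now we repeat this inside $R$. After $2k-1$ rounds, the sets $B$ supply an absorber for all that remains.

\begin{thm}\label{absorbers}
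Let $G$ be a cograph and $n=4k-1$. Then $V(G)$ can be partitioned into sets $A_1,Z_1\LL A_n,Z_n$ such that each $(A_j,Z_j)$ is an absorber.
\end{thm}
\Proof
Let $R_0=V(G)$. For $i=1\LL 2k-1$ in turn, apply \ref{step} to $G[R_{i-1}]$, and write $B_i,R_i$ for the resulting sets $B,R$.
This gives $4k-2$ absorbers, whose sets partition $V(G)\setminus R_{2k-1}$. Let $m=\lfloor \vare|R_{2k-1}|/25\rfloor$; then every $B_i$ has size at least $m$.

By symmetry under complementation, we may assume that there are $k$ values of $i$ such that $B_i$ is anticomplete to $R_i$.
Since $R_i$ includes $R_{2k-1}$ and every $B_j$ with $j>i$, these $k$ sets $B_i$ are anticomplete to one another and to $R_{2k-1}$.
Remove $m$ vertices from each of them, and let $A$ be the set of removed vertices. Our $4k-2$ pairs remain absorbers.
Each vertex of $A$ has fewer than $m\le \vare km=\vare|A|$ neighbours in $A$, and so $(A,R_{2k-1})$ is one more absorber.
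This proves \ref{absorbers}.~\bbox

It remains to shrink all the sets $Z_j$ at once. This will give \ref{main}, which we state again:

\begin{thm}\label{main2}
The vertex set of every cograph $G$ can be partitioned into at most $\vare^{-1}(30+12\log \vare^{-1})$ $\vare$-restricted sets.
\end{thm}
\Proof
Take $(A_1,Z_1)\LL (A_n,Z_n)$ as in \ref{absorbers}; thus $n\le 8\vare^{-1}-1$. Let $Z=Z_1\cupcup Z_n$, and give each vertex of $Z_j$ weight $1/(|A_j|+1)$.
By the second condition for an absorber, $w(Z_j)\le 25\vare^{-1}$, and so $w(Z)\le 200\vare^{-2}$.

Let $t=\lceil 4\vare^{-1}\log(200\vare^{-3})\rceil$. By applying \ref{heavy} $t$ times, each time to what remains of $Z$, we remove $t$ disjoint
$\vare$-restricted sets from $Z$ and leave a set $L$ with
$$w(L)\le (1-\vare/4)^t\,w(Z)\le 200\vare^{-2}e^{-\vare t/4}\le \vare.$$
Hence $|L\cap Z_j|\le \vare(|A_j|+1)\le \vare|A_j|+1$ for each $j$, and so $A_j\cup (L\cap Z_j)$ is $\vare$-restricted.
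These $n$ sets and the $t$ removed sets partition $V(G)$, and
$$n+t\le \vare^{-1}\left(8+4\log 200+12\log \vare^{-1}\right)\le \vare^{-1}\left(30+12\log \vare^{-1}\right).$$
This proves \ref{main2}.~\bbox

\section{Viral graphs}

A {\em copy} of $H$ in $G$ is an embedding of $H$ as an induced subgraph. Call $X$ {\em $\vare$-homogeneous} if $G[X]$ or $\overline{G}[X]$ has at most
$\vare\binom{|X|}{2}$ edges. A non-null graph $H$ is {\em viral}, with {\em exponent} $d>0$, if for $0<\vare\le 1/2$, every graph $G$ with no
$\vare$-homogeneous set of size at least $\vare^d|G|$ contains at least $\vare^d|G|^{|H|}$ copies of $H$.
To {\em substitute} $H_2$ for a vertex $v$ of $H_1$ is to replace $v$ by $H_2$, joining each vertex of $H_2$ to the former neighbours of $v$.

It is shown in~\cite{fnss} that every graph built by substitution from graphs with at most four vertices is viral.
Graphs with one or two vertices are viral with exponent 2, and by \ref{decomp} all cographs are built from them by substitution. So the two results below suffice.
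For the first, \cite{fnss} uses a removal lemma, and shorter proofs were found by Gishboliner and Shapira~\cite{gs} and by Buci\'c, Fox and Pham~\cite{bfp}.
We follow~\cite{bfp}, with cruder constants; the counting in (1) goes back to Kleitman and Winston~\cite{kw}.

\begin{thm}\label{P4viral}
$P_4$ is viral.
\end{thm}
\Proof
Given $0<\vare\le 1/2$, let $\ell=\lceil \vare^{-7}\rceil$, $t=4\ell^2\le \vare^{-18}$ and $\delta=t^{-3}$. Since $\ell\ge 128$, we have
$(1-\vare)^\ell\le \exp(-\ell^{6/7})\le \delta$. Let $G$ have $n$ vertices and no $\vare$-homogeneous set of size at least $\delta n$.
Then $\delta n>1$, and so $n\ge t$.
\\
\\
(1) {\em If $j\ge 0$ is an integer, $U\subseteq V(G)$ and $(1-\vare)^j|U|\le \delta n$, then $U$ includes at most $n^j(\delta n)^\ell$ stable sets of size $\ell+j$.}
\\
\\
This is clear for $j=0$, and we use induction on $j$. Order $U$ by repeatedly removing a vertex of maximum degree in what remains, and let $U_v$ be the set of non-neighbours of $v$
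that come after $v$. If at least $\delta n$ vertices remain when $v$ is chosen, they are not $\vare$-homogeneous, and so $|U_v|\le (1-\vare)|U|$. Otherwise $|U_v|\le \delta n$.
In either case, by the inductive hypothesis for $U_v$, at most $n^{j-1}(\delta n)^\ell$ of the stable sets have first vertex $v$. This proves (1).

\bigskip

By (1) applied to $G$ and $\overline{G}$, there are at most $2\delta^\ell n^{2\ell}$ cliques and stable sets of size $2\ell$. A uniformly random set $T$ of $t$ vertices
includes a given set of size $s$ with probability at most $(t/n)^s$, and so includes one of these with probability at most $2(\delta t^2)^\ell\le 1/2$.
But every $t$-vertex cograph has a clique or stable set of size $t^{1/2}=2\ell$, by \ref{product} with all weights 1 and $d$ slightly less than 1.
So $G[T]$ contains a copy of $P_4$ with probability at least $1/2$, and hence $G$ contains at least $(n/t)^4/2\ge \vare^{73}n^4$ copies. Since also $\delta\ge \vare^{73}$,
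this proves \ref{P4viral}.~\bbox

The last proof is that of~\cite{fnss}, shortened by using convexity.

\begin{thm}\label{subst}
Substituting a viral graph $H_2$ for a vertex $v$ of a viral graph $H_1$ gives a viral graph $H$.
\end{thm}
\Proof
Let $H_i$ have $h_i$ vertices and exponent $d_i$, and let $d=d_2+(d_1+1)h_2$. Let $0<\vare\le 1/2$ and $\gamma=\vare^{d_1+1}$, and let $G$ have $n$ vertices and no
$\vare$-homogeneous set of size at least $\vare^dn$. Then $G$ contains at least $2\gamma n^{h_1}$ copies of $H_1$. Also, since $\vare^{d_2}\gamma\ge \vare^d$,
every induced subgraph with $x$ vertices contains at least $f(x)=\vare^{d_2}\max(x-\gamma n,0)^{h_2}$ copies of $H_2$.

For each of the $n^{h_1-1}$ maps $\phi$ from $V(H_1)\setminus\{v\}$ to $V(G)$, let $N_\phi$ be the set of images for $v$ that complete $\phi$ to a copy of $H_1$.
The average of $|N_\phi|$ is at least $2\gamma n$, and each copy of $H_2$ in $G[N_\phi]$ completes $\phi$ to a copy of $H$. Since $f$ is convex and nondecreasing, there are at least
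$n^{h_1-1}f(2\gamma n)=\vare^dn^{|H|}$ copies of $H$. This proves \ref{subst}.~\bbox

\end{document}
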